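# The Finite-Size Threshold for Softening of the 2D Potts Transition Under Quenched Bond Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the valley of the energy histogram of the self-dual random-bond Potts model on a periodic $L\times L$ lattice, for every integer $q\ge5$, weak randomness $\varepsilon$, and sizes up to $\exp(o(\varepsilon^{-4/3}))$. To leading order, the centre of the disorder-averaged histogram has logarithmic depth $L/\xi-(\varepsilon\Delta L)^2/4$ until $L=2/(\xi\varepsilon^2\Delta^2)$, and the constant depth $(\xi\varepsilon\Delta)^{-2}$ afterwards. Here $\xi$ is the correlation length of the pure model and $\Delta$ is its jump in bond density. The valley therefore stops deepening at the threshold $\varepsilon_c(L)=\Delta^{-1}\sqrt{2/(\xi L)}$. This lies far below the randomness, of order $(\ln L)^{-3/4}$, at which the two peaks merge.

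---

The Harris criterion [1] predicts when quenched bond randomness alters a continuous transition. For a first-order transition in two dimensions, the arguments of Imry and Wortis and of Hui and Berker [2] point to rounding, and Aizenman and Wehr [3] proved that the latent heat vanishes. Chen, Ferrenberg and Landau [4] observed this in the 8-state Potts model. Yaşar, Gündüç and Çelik [5] then varied both the randomness and the lattice size. Their replica-averaged histograms indicated a threshold amount of randomness that decreases with size, but gave no law for it. Cardy and Jacobsen [6] related the model at large $q$ to the random-field Ising model, whose rounding length was later shown to be $\exp(\Theta(\varepsilon^{-4/3}))$ [7,8]. The closest earlier result is that of Su and Sun [9]. For every $q>4$ they proved that the difference between wired and free bond densities disappears on this same scale.

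A simulation judges the order of a transition differently, by asking whether the valley between the two energy peaks deepens as the lattice grows [10]. This is the test applied in Ref. 5. In the pure model the depth is expected to be $L/\xi$, the cost of two order-disorder interfaces [11], and such interfaces have been analysed rigorously [12]. With randomness, the averaged histogram can be dominated by rare samples. Wouts [13] studied this effect for phase coexistence in the dilute Ising model. The rounding length does not determine the contribution of these samples.

The aim of this work is to compute the valley with its exact constants, both for a typical sample and on average, at all sizes with $\ln L\ll\varepsilon^{-4/3}$. This gives the threshold for the finite-size test in closed form.

---

The spins $\sigma_i\in\{1,\dots,q\}$ live on the periodic $L\times L$ lattice, whose edge set $E$ has $N=2L^2$ elements. Their weight is $e^{\mathcal H}$, with
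$$\mathcal H=\sum_{e=\langle i,j\rangle}K_e\,\delta_{\sigma_i,\sigma_j}.$$
The couplings take the values $K_w$ and $K_s$ independently with probability $1/2$, on the self-dual line $(e^{K_w}-1)(e^{K_s}-1)=q$. Thus
$$e^{K_e}-1=\sqrt q\,e^{\varepsilon h_e},\qquad h_e=\pm1 .$$
We write $\mathbb E$ for the average over $h$. With $p=\sqrt q/(1+\sqrt q)$, the ratio $r=K_w/K_s$ of Ref. 5 satisfies $1-r\sim2p\varepsilon/\ln(1+\sqrt q)$.

Opening each satisfied bond with probability $1-e^{-K_e}$ gives the random-cluster measure $\phi_h$ on $\omega\in\{0,1\}^E$. The pure measure on the torus is $\phi_0$. Let $\phi^f$ and $\phi^w$ be the pure free and wired states on $\mathbb Z^2$, with bond densities $\rho_f$ and $\rho_w=1-\rho_f$.

For $q>4$ these states are distinct, and connections in $\phi^f$ decay exponentially [14]. Hence $\Delta=\rho_w-\rho_f>0$, and
$$\tau(v)=-\lim_{n\to\infty}n^{-1}\ln\phi^f(0\leftrightarrow nv)$$
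extends to a norm on $\mathbb R^2$, with $\phi^f(0\leftrightarrow v)\le e^{-\tau(v)}$. The axial correlation length is $\xi=1/\tau(1,0)$. Symmetry and convexity give $\tau(v)\ge|v|_\infty/\xi$.

Write $|\cdot|_\tau$ for length in this norm and $|A|$ for area. Let $w$ be the Wulff constant, the infimum of $|\partial A|_\tau/(2\sqrt{|A|})$ over convex polygons. The isoperimetric inequality for $|\cdot|_\infty$ and the example of a square give $\sqrt2\le w\xi\le2$. Put
$$\psi(x)=\min\{w\sqrt x,\ 1/\xi,\ w\sqrt{1-x}\},\qquad 0\le x\le1 .$$
This concave function expresses the familiar competition between a droplet and a stripe [15].

Let $U$ be the fraction of satisfied bonds, so that $\mathcal H/N=U\ln(1+\sqrt q)+O(\varepsilon)$. We measure energy by $X=(pU-\rho_f)/\Delta$, which equals $0$ and $1$ in the two pure phases. The histogram $P_h(x,\delta)$ is the Gibbs probability that $|X-x|<\delta$.

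**Theorem.** *For each integer $q\ge5$ there is a power of two, $L_0$, with the following property. Let $L\to\infty$ through multiples of $L_0$, and let $\varepsilon=\varepsilon(L)\ge0$ satisfy*
$$\varepsilon(\ln L)^{3/4}\to0. \tag{1}$$
*Fix $0<x<1$ and put $T=L\psi(x)$ and $V=2\varepsilon^2\Delta^2L^2x(1-x)$.*

*(a) The peaks persist. For $0<\delta<1/2$, both $\mathbb EP_h(0,\delta)$ and $\mathbb EP_h(1,\delta)$ stay bounded away from zero, and their sum tends to one.*

*(b) With probability tending to one, $-\ln P_h(x,\delta)\simeq T$.*

*(c) The averaged histogram satisfies*
$$-\ln\mathbb EP_h(x,\delta)\simeq B(x)=\begin{cases}T-V/2,&V\le T,\\ T^2/(2V),&V\ge T.\end{cases} \tag{2}$$

*Here $\simeq$ means that, for every $\eta>0$ and all sufficiently small $\delta$, the ratio of the two sides lies in $[1-\eta,1+\eta]$ for large $L$.*

At the centre $\psi(1/2)=1/\xi$, so for $\varepsilon>0$
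$$B(\tfrac12)=\frac1{(\xi\varepsilon\Delta)^2}\times\begin{cases}2s-s^2,&s\le1,\\1,&s\ge1,\end{cases}\qquad s=\frac{\varepsilon^2}{\varepsilon_c(L)^2},\qquad \varepsilon_c(L)=\frac1\Delta\sqrt{\frac2{\xi L}}. \tag{3}$$
To leading order, enlarging the lattice deepens the centre of the valley exactly when $\varepsilon<\varepsilon_c(L)$.

The proof has three parts. Lemmas 1–4 compare the random model with the pure one. Lemmas 5 and 6 find the cost of an intermediate energy in a typical sample. A concentration inequality and a matching change of measure then give the average.

---

We use the following standard facts [16]:

- The FKG inequality holds, and the conditional law in a region lies between its free and wired measures.
- Free measures increase with the graph, and wired measures decrease.
- After all clusters meeting a given set are revealed, the rest has a free measure.
- Changing $m$ edges changes a weight by a factor at most $C^m$. Setting $h=0$ on $m$ edges changes probabilities by a factor at most $e^{\varepsilon m}$.

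Constants $c,C$ may depend on $q$ and on parameters held fixed. Diameters are measured in $|\cdot|_\infty$ after lifting to the plane, so wrapping clusters have infinite diameter.

Let $\ell(\omega)$ count the loops on the medial lattice that separate primal from dual clusters. By Euler's formula, $\phi_h$ has weights
$$q^{\ell(\omega)/2+\chi(\omega)}\exp\Big(\varepsilon\sum_eh_e(\omega_e-\tfrac12)\Big), \tag{4}$$
where $\chi=1$ if a primal cluster wraps in two independent directions, and $\chi=0$ otherwise. We use (4) for all $h\in[-1,1]^E$. Its sum over an event $\mathcal E$ is $Z_h(\mathcal E)$, and its total is $Z_h$. Translation by $\mathbf t=(\frac12,\frac12)$ identifies the dual lattice with the primal one. By (4), duality combined with $h\to-h$ changes probabilities by a factor at most $q^2$.

Reversing one $h_e$ changes $\ln Z_h(\mathcal E)$ by at most $\varepsilon$. Under any product law of the signs, the Efron–Stein inequality therefore gives
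$$\operatorname{Var}\ln Z_h(\mathcal E)\le\varepsilon^2N=o(L^2). \tag{5}$$
So the mean and the typical value of $\ln Z_h(\mathcal E)$, or of $\ln\phi_h(\mathcal E)$, agree up to $o(L)$.

Put $y_e=(\omega_e-\rho_f)/\Delta$ and $Y=N^{-1}\sum_ey_e$. Given the spins, satisfied bonds open independently with probability $p+O(\varepsilon)$. Hence $|X-Y|>\delta$ has probability at most $e^{-cN}$ for every $h$, and it suffices to prove the theorem for $Y$.

**Lemma 1.** *Fix $\delta>0$ and $b_1\ge1$. For large $L$, uniformly in $h\in[-1,1]^E$ and $F\subset E$, the events*
$$\sum_F\omega_e\ge\rho_w|F|+\delta N,\qquad \sum_F\omega_e\mathbf 1\{\text{the cluster of }e\text{ has diameter}<b_1\}\ge\rho_f|F|+\delta N,$$
*and their duals, have $\phi_h$-probability at most $e^{-cN}$.*

*Proof.* Since $\varepsilon\to0$, we may take $h=0$. Divide the lattice into blocks of a large fixed side $R$. Each block is conditionally dominated by its wired measure, whose marginals are close to $\rho_w$ except on a small fraction of edges. Hoeffding's inequality bounds the first event.

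For the second, reveal the clusters meeting the block boundaries. At most $Cb_1N/R$ of the counted edges are revealed. The remainders of the blocks are independent and free, with marginals at most $\rho_f$, so Hoeffding's inequality applies again. ∎

Given $1\le\beta\le L/10$, call a primal or dual cluster *$\beta$-large* if its diameter is at least $\beta$, and *$\beta$-small* otherwise. A loop is large if the clusters on both its sides are large. Every other loop is the outer boundary of a small cluster, and is called small.

Give large primal clusters the sign $+$ and large dual clusters the sign $-$. A small cluster inherits the sign of the cluster surrounding it. Adjacent primal and dual vertices then differ in sign exactly across a large loop, where the primal vertex is $+$.

The signs and the large loops form the *system* $\mathcal G_\beta(\omega)$. For any system $\mathcal G$, let $|\mathcal G|$ be the number of medial edges in its loops, and let $[\mathcal G]$ be the event that these loops occur. Let $E_-$ consist of the edges with both endpoints $-$, and $E_+$ of those whose dual edges have both endpoints $+$. The remaining edges are those visited by the loops. There are at most $|\mathcal G|$ of them, and $[\mathcal G]$ fixes their states and nothing else.

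**Lemma 2.** *There are $b_0,c_1>0$ and a power of two $L_0$ such that, for large multiples $L$ of $L_0$, for $\beta\ge b_0$ and for $1\le n\le2N$,*
$$\sum_{\beta\text{-systems with }|\mathcal G|=n}\phi_0([\mathcal G])\le(2eN\beta/n)^{n/\beta}e^{-c_1n}. \tag{6}$$

*Proof.* Tile the torus by squares of side $K$, a large power of two. Set $b_0=10K$ and $L_0=32K$.

A large loop meeting $[0,K]^2$ must leave $[-3K,4K]^2$. If it first leaves on the right, the open path and the dual path alongside it both cross $[2K,3K]\times[-8K,8K]$ horizontally, away from the top and bottom. Call such a rectangle *doubly crossed*. The other three exits are similar.

The joint pure measure of spins and bonds is reflection positive in lattice lines. Indeed, given the variables on two opposite lines, the two halves are independent and have mirror-image laws. The chessboard estimate [17] therefore applies. For events in distinct tiles of a tiling by $m$ rectangles, with even numbers of rows and columns, it bounds the probability of their intersection by the product of the $m$th roots of their disseminated probabilities. To disseminate an event is to reflect it into every tile.

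Specify the endpoints of the two crossings, in at most $(16K+1)^4$ ways, and disseminate. The reflected paths join, so each row of tiles contains a wrapping open cycle and a wrapping dual cycle. The open cycles in alternate rows lie in distinct clusters.

Cut the torus open at cost $C^L$. This leaves $L/(32K)$ distinct clusters crossing a free square. Revealing them in turn bounds the disseminated probability by
$$C^L(Le^{-cL})^{L/(32K)}.$$
Since $m=L^2/(16K^2)$, its $m$th root is at most $e^{-c'K}$ for large $L$, with $c'$ independent of $K$.

Suppose that $k$ given squares are met by large loops. After choosing one of four exits for each, we have at least $k/2$ distinct doubly crossed rectangles. They belong to 32 tilings, so at least $k/64$ lie in the same one. The probability is thus at most
$$4^k\big((16K+1)^4e^{-c'K}\big)^{k/64}. \tag{7}$$

Now mark the first medial edge of each loop of $\mathcal G$, in a fixed ordering. There are at most $n/\beta$ marks among $2N$ medial edges, so the first factor in (6) bounds the number of choices. For given marks the events $[\mathcal G]$ are disjoint. Their loops meet $k\ge n/(CK^2)$ squares, and each connected component of this set of squares contains a mark. There are at most $C_0^k$ such sets, with $C_0$ absolute. Choose $K$ so that (7) is at most $(4C_0)^{-k}$, and sum over $k$. ∎

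The right side of (6) is at most $e^{-c_1n/2}$ in each of the two cases
$$\beta\ge\sqrt L,\qquad\text{or}\qquad \beta\ge b_1\ \text{ and }\ n\ge N\beta^{-3/2}, \tag{8}$$
provided the constant $b_1$ is large. In particular, the $\phi_0$-probability of a $\sqrt L$-large loop tends to zero. Without large loops, either all primal or all dual clusters are small. By duality, the event $\mathcal N_0$ that all primal clusters are $\sqrt L$-small has $\phi_0(\mathcal N_0)\ge c$.

The next proof uses the loop repair of Su and Sun [9, Lemma 3.1], which follows Ding and Zhuang [8] in transforming the disorder along with the configuration. Su and Sun repair one loop in a free square, and also combine the repair with a pure perimeter bound. Here it is needed for families of loops on the torus, with a vanishing loss per unit length.

**Lemma 3.** *There is $\gamma=\gamma(L)\to0$ such that, with probability tending to one, every system satisfies*
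$$\phi_h([\mathcal G])\le e^{\gamma(|\mathcal G|+L)}\,\phi_0\big([\mathcal G],\text{ all other loops are }\sqrt L\text{-small}\big). \tag{9}$$

*Proof.* For $\omega\in[\mathcal G]$, keep the configuration on $E_-$, translate the dual configuration on $E_+$ by $\mathbf t$, and close the remaining set $S$ of edges. Then $|S|\le|\mathcal G|$.

A translated $+$ dual vertex is a $+$ primal vertex, so the two retained graphs share no vertex. The map is therefore a bijection from $[\mathcal G]$ onto $\{S\text{ closed}\}$. It preserves all loops outside $\mathcal G$ up to translation. It replaces those of $\mathcal G$ by a fixed number of loops around isolated vertices.

Define $h^{\mathcal G}$ by keeping $h$ on $E_-$, translating $-h$ from $E_+$, and using on $S$ an independent copy $h'$ of $h$. The same $h'$ serves for all systems. By (4), there is a number $a(\mathcal G)$ such that
$$\phi_h([\mathcal G])\le q\,a(\mathcal G)\,e^{\varepsilon|\mathcal G|}\frac{Z_{h^{\mathcal G}}}{Z_h}\,\phi_{h^{\mathcal G}}(S\text{ closed}), \tag{10}$$
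while the pure probability in (9) is at least $q^{-1}a(\mathcal G)\,\phi_0(S\text{ closed},\mathcal N_0)$.

*The probability of closing $S$.* Put $R=\min(\varepsilon^{-1/4},\ln L)$ and order $S$. For $e\in S$, take the pure free measure on the box of radius $R$ about $e$, with the earlier edges of $S$ deleted. Let $\pi_e\ge1-p$ be its probability that $e$ is closed. Successive conditioning and monotonicity give
$$\phi_{h^{\mathcal G}}(S\text{ closed})\le e^{C\varepsilon R^2|S|}\prod_S\pi_e .$$

Next condition $\phi_0$ on $\mathcal N_0$ and on the earlier edges being closed. Reveal the clusters of all vertices farther than $2\sqrt L$ from $e$. These clusters do not reach $e$. What remains is a planar free measure conditioned on a decreasing event, and dropping that conditioning can only make $e$ more likely to be open.

In the unconditioned measure, the cluster of $e$ leaves the box of radius $R$ with probability at most $Ce^{-cR}$. Revealing the clusters that meet the exterior of this box shows that $e$ is open with probability at most $1-\pi_e+Ce^{-cR}$. Hence
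$$\phi_0(S\text{ closed},\mathcal N_0)\ge c\exp(-Ce^{-cR}|S|)\prod_S\pi_e .$$
Both $\varepsilon R^2$ and $e^{-cR}$ tend to zero.

*The ratio of partition functions.* Each $h^{\mathcal G}$ consists of independent fair signs. If two systems differ in sign at $d$ primal or dual vertices, their transformed fields agree outside at most $4d$ coordinates. Given the common coordinates, the two logarithms of $Z$ have the same mean. The bounded difference inequality gives
$$\Pr\big(|\ln Z_{h^{\mathcal G}}-\ln Z_{h^{\mathcal G'}}|>u\varepsilon\sqrt d\,\big)\le4e^{-cu^2}.$$

Now $\sqrt d$ is the canonical metric of the Gaussian process $g(\mathcal G)=\sum_{v\text{ of sign }+}g_v$, where the $g_v$ are independent standard normal variables. The diameter in this metric is at most $CL$, and the all-minus system has $h^{\mathcal G}=h$. Talagrand's majorizing measure theorem, in its tail form [18], thus gives
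$$\sup_{|\mathcal G|\le n}\ln\frac{Z_{h^{\mathcal G}}}{Z_h}\le C\varepsilon\Big(\mathbb E\sup_{|\mathcal G|\le n}g(\mathcal G)+uL\Big)$$
except with probability $Ce^{-u^2}$.

By Ref. 7, Section 2.4, the maximum of $|\sum_Ag_v|/|\partial A|$ over connected subsets of an $L\times L$ square has mean at most $C(\ln L)^{3/4}$. Here $\partial A$ is the edge boundary. Summing over components extends the bound to all subsets. After the torus is cut open, the $+$ vertices of either lattice have boundary at most $n+4L$. The expected supremum above is therefore at most $C(n+L)(\ln L)^{3/4}$.

Take $u=(\ln L)^{3/4}$ and a union bound over $n\le2N$. By (1), the ratio in (10) is at most $e^{o(1)(|\mathcal G|+L)}$, uniformly in $\mathcal G$. ∎

Call $h$ *typical* if (9) holds. From now on, "large" refers to the scale
$$b=\max(\sqrt\gamma\,L,\sqrt L)=o(L),$$
and the signs and $E_\pm$ refer to $\mathcal G_b$. Let $D$ be the ordered region rescaled to the unit torus. It is the union of the squares of side $1/L$ centred at the $+$ primal vertices.

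**Lemma 4.** *Fix $\delta,M>0$. For large $L$, the following bounds hold under $\phi_h$ for typical $h$, and also under $\phi_0$.*

*(i) For $n\ge b$, the event $|\mathcal G_b|\ge n$ has probability at most $e^{-c_1n/4}$. In particular, the probability of a large loop tends to zero.*

*(ii) For each $F\subset E$, the event $\big|\sum_Fy_e-|F\cap E_+|\big|>\delta N$ has probability at most $e^{-ML}$.*

*Proof.* Part (i) follows from (6), (8) and (9), because $\gamma L\le\sqrt\gamma\,b$.

For (ii), consider the scales $\beta=2^jb_1<b$, and put
$$n_\beta=\frac N\beta\Big(\beta^{-1/2}+(\beta/L)^{1/2}\Big).$$
Then $n_\beta\ge N\beta^{-3/2}$ and $n_\beta\ge2L\sqrt{L/b}\gg L$. By (6), (8) and (9), we have $|\mathcal G_\beta|<n_\beta$ at all these scales, except with probability $e^{-2ML}$.

A cluster of diameter in $[\beta,2\beta)$ has at most $C\beta^2$ edges. Its outer loop belongs to $\mathcal G_\beta$ and has length at least $\beta$. So the primal and dual clusters of diameter in $[b_1,b)$ together have at most
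$$C\sum_\beta\beta n_\beta\le CN\big(b_1^{-1/2}+\sqrt{b/L}\big)$$
edges. This is an arbitrarily small fraction of $N$ when $b_1$ is large.

By (i) we may assume $|\mathcal G_b|\le CML$. There are then only $e^{O(L\ln L)}$ sign patterns, so Lemma 1 applies simultaneously to all the possible sets $F\cap E_\pm$. Every open edge of $E_-$ lies in a cluster of diameter less than $b$. The second bound of Lemma 1 and the dual of the first thus place $\sum_{F\cap E_-}\omega_e$ within an arbitrarily small multiple of $N$ of $\rho_f|F\cap E_-|$. The set $E_+$ is treated dually, and only $O(L)$ edges remain. ∎

---

We now find the cost of an ordered region of given area. The factor $1/2$ between the interface tension and $\tau$ comes from duality: a thin ordered ring costs $\tau$ per unit length and has two equivalent sides.

**Lemma 5.** *For a closed interval $J\subset[0,1]$ and typical $h$,*
$$\phi_h(|D|\in J)\le\exp\big(-L\min_J\psi+o(L)\big).$$

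*Proof.* By (9) and Lemma 4(i), it suffices to treat $\phi_0$. Give measurable subsets of the unit torus the metric $|A\triangle A'|$. Sets of bounded perimeter form a compact family, so $D$ is exponentially tight by Lemma 4(i). Every sequence of sizes therefore has a subsequence along which $D$ obeys a large deviation principle, with speed $L$ and a good rate function $I\ge0$ [19]. This function is translation invariant, and $I(A^c)=I(A)$ by duality. We must show that $I(A)\ge\psi(|A|)$.

*Submodularity.* For a finite union $A$ of squares, let $g_e=1$ on the edges in $A$ and $g_e=-1$ elsewhere. Lemma 4(ii) and Varadhan's lemma give
$$\lim\frac1L\ln\phi_0\Big(\exp\frac{tL}N\sum_eg_ey_e\Big)=t|A|-I_t(A),\qquad I_t(A)=\inf_{A'}\{I(A')+t|A\triangle A'|\}.$$
The logarithm on the left is supermodular in $(g_e)$, since its mixed derivatives are covariances, which are nonnegative by FKG. So $I_t$ is submodular on such sets, and by continuity on all sets. Letting $t\to\infty$ gives
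$$I(A\cup A')+I(A\cap A')\le I(A)+I(A'). \tag{11}$$

*Smoothing.* Repeated use of (11), as in Lovász's convexity theorem [20], shows that $u_m=m^{-1}\sum_{j=1}^m\mathbf 1_{A+z_j}$ satisfies $I(A)\ge\int_0^1I(\{u_m>t\})\,dt$. Let $u$ be the convolution of $\mathbf 1_A$ with a smooth probability density, and choose the $z_j$ so that $u_m\to u$ in $L^1$. Lower semicontinuity and Fatou's lemma give the same inequality for $u$. Applying (11) to $\{u>t\}$ and $\{u\le t+a\}$, we obtain
$$2I(A)\ge\int_0^{1-a}I(R_{t,a})\,dt,\qquad R_{t,a}=\{t<u\le t+a\}. \tag{12}$$

*Thin rings.* We claim that for each regular value $t$ of $u$,
$$\liminf_{a\to0}I(R_{t,a})\ge|\{u=t\}|_\tau. \tag{13}$$
Choose finitely many disjoint small discs with boundaries transversal to $\{u=t\}$. Strictly inside each, choose a nearly straight arc of this curve, with chord $v_i$. We can make $\sum_i\tau(v_i)$ as close to $|\{u=t\}|_\tau$ as we wish.

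For small $a$, take the corresponding arcs of $\{u=t+a/2\}$. They lie in the ring, at distance at least $ca$ from its complement. The boundary circles of the discs lie at distance at least $a$ from the ring, apart from pieces of total length $O(a)$. Approximate the arcs by dual lattice paths and the circles by primal ones.

Suppose that $|D\triangle R_{t,a}|<a^3$ and $|\mathcal G_b|\le ML$. Average over lattice translations of size at most $c'aL$. For some translation, only $O(aL)$ vertices of the circles are $+$, and only $O(aL)$ vertices of the arcs are $-$. Isolate the former in the primal configuration and the latter in the dual one. Afterwards no large primal cluster meets a circle, and no large dual cluster meets an arc. The two operations do not interfere, because they take place at distance of order $L\gg b$.

Counting translations, preimages and changes of weight, this modification costs at most $\exp(Ca\ln(1/a)L+o(L))$.

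In the modified configuration, the outer boundary of the union of the dual clusters meeting an arc is an open circuit. It surrounds the arc and stays within distance $b+1$ of it, so it passes within $Cb$ of both ends. Reveal the primal clusters meeting the circles. The remainders of the discs are independent and dominated by $\phi^f$. The required connections therefore have probability at most
$$\exp\Big(-L\sum_i\tau(v_i)+CaL+o(L)\Big).$$
Take $M$ large in Lemma 4(i) and compare with the large deviation lower bound at $R_{t,a}$. This proves (13).

*Isoperimetry.* Every smooth subset $W$ of the torus satisfies $\frac12|\partial W|_\tau\ge\psi(|W|)$. If one boundary curve wraps, then at least two do, and each has $\tau$-length at least $1/\xi$. Otherwise the curves bound discs, of areas $a_i$, which cover $W$ or its complement. Passing to convex hulls in the plane gives $\frac12|\partial W|_\tau\ge w\sum_i\sqrt{a_i}\ge w\sqrt{\min(|W|,1-|W|)}$.

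By (12), (13), Sard's theorem and Fatou's lemma, $I(A)\ge\int_0^1\psi(|\{u>t\}|)\,dt$. As the smoothing density concentrates at the origin, the right side tends to $\psi(|A|)$. ∎

Let $\mathcal N(W)$ be the event that no large primal cluster meets $W$, and let $\mathcal N^*(W)$ be its dual. We omit $W$ when it is the whole torus. Thus $D$ is empty on $\mathcal N$ and is the whole torus on $\mathcal N^*$.

**Lemma 6.** *Both $\mathbb E\ln\phi_h(\mathcal N)$ and $\mathbb E\ln\phi_h(\mathcal N^*)$ are $o(L)$. Let $A$ be a horizontal stripe, or a convex polygon of width and height less than one. Then for every $\delta>0$,*
$$\mathbb E\ln\phi_h(|D\triangle A|<\delta)\ge-\tfrac12L|\partial A|_\tau-o(L).$$

*Proof.* By Lemma 4(i), $\phi_h(\mathcal N)+\phi_h(\mathcal N^*)\to1$ in probability. By duality, each term exceeds a positive constant with probability at least $1/3$. The first assertion follows from (5).

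For $|j|\le2$, let $A_j$ be $A$ dilated by $1+ja$ about an interior point, or about the midline of the stripe. Here $a>0$ is small. Let $\mathcal C$ be the event that open circuits in the collar $A_1\setminus A_{-1}$ separate $A_{-1}$ from $A_1^c$. One circuit is needed for a polygon and two for a stripe. Put
$$\mathcal P=\mathcal N(A_2^c)\cap\mathcal N^*(A_{-2}),\qquad \mathcal P^*=\mathcal N^*(A_2^c)\cap\mathcal N(A_{-2}),\qquad \mathcal O=\mathcal N(A_2^c)\cap\mathcal C .$$

Follow $\partial A$ by lattice steps $v$ of large fixed length. Given $\eta>0$, each step is connected with probability at least $e^{-(1+\eta)\tau(v)}$ in a sufficiently large pure free box. The randomness changes this by a factor $1+o(1)$, since the box is fixed. By FKG, $\mathcal C$ has probability at least $e^{-L|\partial A|_\tau-o(L)}$ given any configuration outside the collar. Hence
$$\phi_h(\mathcal O\cap\mathcal N(A_{-2}))\ge\phi_h(\mathcal N)\,e^{-L|\partial A|_\tau-o(L)}. \tag{14}$$

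Let $\zeta$ be the probability of the decreasing event $\mathcal N(A_{-2})$ in the wired measure on $A_1$ with couplings $h$. On $\mathcal O$, condition on the outermost circuits and their exterior. The interior is then wired, up to a factor $q$ for the stripe, whose two circuits need not be joined. Monotonicity gives
$$\phi_h(\mathcal O\cap\mathcal N(A_{-2}))\le q\,\zeta\,\phi_h(\mathcal O),\qquad \phi_h(\mathcal P)\ge q^{-1}\phi_h(\mathcal O)\,\phi_h(\mathcal N^*).$$
Conditioning instead on the edges outside $A_1$ gives $\phi_h(\mathcal P^*)\ge\zeta\,\phi_h(\mathcal N^*)$. Together with (14), these bounds yield
$$\phi_h(\mathcal P)\,\phi_h(\mathcal P^*)\ge q^{-2}\phi_h(\mathcal N)\,\phi_h(\mathcal N^*)^2\,e^{-L|\partial A|_\tau-o(L)}.$$

Every vertex lies within distance $b+1$ of a large cluster of its own sign. So for small $a$, both $\mathcal P$ and the dual image of $\mathcal P^*$ imply $|D\triangle A|<\delta$. Take logarithms and average, using the invariance of the law of $h$ under duality. ∎

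---

**Proof of the theorem.** Part (a) follows from Lemma 4 and duality. For the other parts, duality lets us assume $x\le1/2$. Below, $\eta$ denotes errors that can be made arbitrarily small by taking $\delta$ small and then $L$ large.

Choose a set $A$ of area $x$ with $\frac12|\partial A|_\tau\le\psi(x)+\delta$. If $\psi(x)=1/\xi$, take a stripe. Otherwise take a convex polygon with $\frac12|\partial A|_\tau<1/\xi$, which forces its width and height to be less than one. Define
$$\mathcal E_y=\{|Y-y|\le\delta\}\quad(0\le y\le1),\qquad \mathcal B=\mathcal E_x\cap\Big\{\sum_{e\in A}y_e\ge(x-\delta)N\Big\}.$$
Write $f_{\mathcal E}(h)=\ln Z_h(\mathcal E)-\mathbb E\ln Z_h$. Lemmas 4–6 and (5) give
$$\mathbb Ef_{\mathcal E_y}\le-L\psi(y)+\eta L,\qquad \mathbb Ef_{\mathcal B}\ge-T-\eta L,\qquad \mathbb Ef_{\mathcal E_0},\ \mathbb Ef_{\mathcal E_1}\ge-o(L). \tag{15}$$
With (5), this proves (b).

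For (c) we need the dependence of these free energies on $h$. Let $\nabla_ef$ be half the difference between the values of $f$ at $h_e=1$ and at $h_e=-1$. The first derivative of $f_{\mathcal E}$ in $h_e$ is $\varepsilon(\phi_h(\omega_e\mid\mathcal E)-\frac12)$, and the second lies in $[0,\varepsilon^2/4]$. Thus
$$\nabla_ef_{\mathcal E}=\varepsilon\Delta(a_e-\tfrac12)+O(\varepsilon^2),\qquad a_e=\phi_h(y_e\mid\mathcal E). \tag{16}$$

Each of our events has pure probability at least $e^{-CL}$, by Lemmas 4 and 6 at $\varepsilon=0$. Its probability is therefore at least $e^{-o(N)}$ for every $h$. Apply Lemma 1 to the edge sets $\{a_e>1\}$ and $\{a_e<0\}$. This gives, uniformly in all $h$,
$$\sum_e\operatorname{dist}(a_e,[0,1])=o(N). \tag{17}$$

*Upper bound on the averaged histogram.* Put
$$G=f_{\mathcal E_x}-xf_{\mathcal E_1}-(1-x)f_{\mathcal E_0}.$$
Restricted partition functions are at most $Z_h$, so $\phi_h(\mathcal E_x)\le\min(1,e^G)\le e^{\theta G}$ for $0\le\theta\le1$.

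The numbers $a_e$ are bounded. For $\mathcal E_x$ their average is $x+O(\delta)$, so (17) gives $\sum_e(a_e-x)^2\le(x(1-x)+\eta)N$. For $\mathcal E_0$ and $\mathcal E_1$ it gives $\sum_e|a_e|\le\eta N$ and $\sum_e|a_e-1|\le\eta N$, respectively. By (16),
$$\sum_e(\nabla_eG)^2\le V':=(1+\eta)V\qquad\text{for every }h.$$

Gross's inequality [21] states that $\operatorname{Ent}(g^2)\le2\,\mathbb E\sum_e(\nabla_eg)^2$ for independent fair signs. Apply it to $g=e^{\theta G/2}$ and use $\cosh t-1\le\frac12t^2\cosh t$. This gives $\operatorname{Ent}(e^{\theta G})\le\frac12\theta^2V'\,\mathbb Ee^{\theta G}$, that is,
$$\frac d{d\theta}\big(\theta^{-1}\ln\mathbb Ee^{\theta G}\big)\le V'/2 .$$
Integrating, as in Herbst's argument, and using (15), we find
$$\ln\mathbb E\phi_h(\mathcal E_x)\le-\theta(T-\eta L)+\tfrac12(1+\eta)\theta^2V .$$
Choose $\theta=\min(1,T/V)$. Then $\theta T-\theta^2V/2=B(x)$ and $\theta^2V\le\theta T\le2B(x)$. The errors are thus small multiples of $B(x)$, which proves one half of (2).

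*Lower bound on the averaged histogram.* Fix a small $\alpha>0$. Now let $\theta=1$ if $V\le T$, and $\theta=(1+\alpha)T/V$ otherwise. Let $Q$ be the product law of the signs with means
$$m_e=\theta\varepsilon\Delta\,(\mathbf 1_{e\in A}-x).$$
Its entropy relative to the fair law is $(1+o(1))\theta^2V/2$. By the entropy inequality, any event whose $Q$-probability tends to one has original probability at least
$$\exp\big(-(1+o(1))\theta^2V/2-O(1)\big). \tag{18}$$

Interpolate through the product laws with means $tm_e$, $0\le t\le1$. The derivative of the mean of $f_{\mathcal E}$ is the mean of $\sum_em_e\nabla_ef_{\mathcal E}$. By (16), this sum equals
$$\frac{\theta V}{x(1-x)}\Big(\frac1N\sum_e(\mathbf 1_{e\in A}-x)a_e+o(1)\Big).$$
For $\mathcal B$, the bracket is at least $x(1-x)-\eta$. For $\mathcal E_y$, (17) bounds it above by
$$\min(x,y)-xy+\eta=x(1-x)\kappa(y)+\eta,\qquad \kappa(y)=\min\Big(\frac yx,\frac{1-y}{1-x}\Big).$$
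Concavity gives $\psi(y)\ge\kappa(y)\psi(x)$, and we have $\theta V\le2T$. By (15) and (5), with $Q$-probability tending to one,
$$f_{\mathcal B}\ge\theta V-T-\eta L,\qquad f_{\mathcal E_y}\le\kappa(y)(\theta V-T)+\eta L \tag{19}$$
for all $y$ in a fixed finite $\delta$-net of $[0,1]$ containing both endpoints. By Lemma 1, these windows cover all but $e^{-cN}$ of the measure $\phi_h$.

If $V\le T$, then (19) gives $\phi_h(\mathcal B)\ge e^{V-T-3\eta L}$. Multiplying by (18) yields the exponent $T-V/2$, up to an arbitrarily small relative error.

If $V>T$, then $\theta V-T=\alpha T$. Fix the desired window width $\delta_0$. Choose $\delta<\delta_0/2$ so small that $3\eta L<\alpha T(1-\kappa(y))$ whenever $|y-x|\ge\delta_0/2$. By (19), all such windows have exponentially less weight than $\mathcal B$. Hence $\phi_h(|Y-x|<\delta_0)\ge1/2$, and (18) gives
$$-\ln\mathbb E\phi_h(|Y-x|<\delta_0)\le(1+o(1))(1+\alpha)^2\frac{T^2}{2V}+O(1).$$
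Since $T^2/V$ is of order $\varepsilon^{-2}\to\infty$ and $\alpha$ is arbitrary, this completes the proof. ∎

---

Formula (2) also gives the shape of the valley. Let $x_*=(w\xi)^{-2}\in[\frac14,\frac12]$ be the area at which the droplet gives way to the stripe. Differentiation shows that $B$ increases up to $x_*$ and, for $\varepsilon>0$, decreases from there to $1/2$. The flat bottom of the pure histogram is thus raised most at its centre. The deepest points, $x_*$ and $1-x_*$, stop deepening at $\varepsilon_c(L)/\sqrt{4x_*(1-x_*)}$, which exceeds $\varepsilon_c(L)$ by a factor at most $2/\sqrt3$.

The exponent $3/4$ in (1) cannot be lowered. Suppose that $\varepsilon\to0$ and $\varepsilon(\ln L)^{3/4}\to\infty$. By Theorem 2.1 of Ref. 9, for each small $a>0$ the averaged wired and free densities differ by at most $a$ at the centre of a box of radius $\exp(C_a\varepsilon^{-4/3})=L^{o(1)}$. By duality they lie on opposite sides of $1/2$. Comparison with independent wired and free blocks of side $\sqrt L$ then gives $X\to1/2$ in probability, so the histogram has a single peak.

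There are therefore two thresholds. At $\varepsilon_c(L)=\Delta^{-1}\sqrt{2/(\xi L)}$ the centre of the averaged valley stops deepening, although both peaks remain and a typical sample still has the full pure barrier. The peaks merge only at $\varepsilon$ of order $(\ln L)^{-3/4}$.

These statements are asymptotic, and we make no numerical claim for the sizes $L\le128$ of Ref. 5. The saturation concerns the exact disorder average: by part (b), an average over a fixed number of replicas asymptotically shows the depth $T$ instead.
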